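\documentclass[11pt]{article}
\usepackage[top=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\renewcommand{\b}{\mathbf}
\newcommand{\hb}[1]{\hat{\mathbf{#1}}}
\newcommand{\gbar}{\bar{\mathbf g}}
\newcommand{\lbar}{\bar\lambda}
\renewenvironment{proof}[1]{{\bf Proof of #1. }}{\hfill$\Box$\par\medskip}

\begin{document}

\title{\sc A Short Proof of the Large-Budget Theorem for Joint Intervention in Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the problem of a planner who spends one budget on both the incentives and the links of a network game. Kor, Liu, Zenou, and Zhou show that, beyond a finite budget, the planner builds exactly the complete network if actions are strategic complements, and exactly a balanced complete bipartite network if they are strategic substitutes. We give a short, self-contained proof. It rests on two observations. First, a change in a link can be offset at its two endpoints so that no action changes, and the cost of this move is a quadratic in one variable. Second, comparison with a single benchmark policy forces equality in the Cauchy--Schwarz inequality, which determines the signs of the actions. The proof needs no Lagrange multipliers, matrix derivatives, or spectral decomposition. The same approach yields an explicit budget cutoff and covers Lipschitz link costs.
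\medskip

\noindent\textbf{Classification JEL:} C72, D85.
\end{abstract}

\section{Introduction}

A policymaker who wants to influence a group of connected agents can pay them to act differently, or can pay to change their connections. A transit authority, for instance, divides its funds between fares and routes. The two decisions are hard to separate, because the return to each depends on the other.

\citet{klzz} study this joint problem in a linear-quadratic game. Their main result, Theorem 2 of their paper, identifies the optimal network for all sufficiently large budgets: it is complete under strategic complements, and balanced complete bipartite under strategic substitutes. The conclusion is stronger than convergence. Whatever the initial network and incentives, every link reaches its final weight at a finite budget.

This paper proves that result in full by a shorter route. Asking how a link affects welfare requires following its effect through the whole network. We instead hold all actions fixed and ask how the link affects the \emph{cost} of implementing them. That question involves only the two players at its ends.

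In Lemma \ref{lem-link}, we answer it by expanding three squares. Lemma \ref{lem-sign} bounds the total spillover generated by a profile of actions, and shows that a profile attaining the bound has either a single sign or evenly divided signs. Theorem \ref{th-main}, the result of \citet{klzz}, follows from these two lemmas and one chain of inequalities. Finally, we give two extensions on which the main proof does not depend. Proposition \ref{prop-cutoff} provides an explicit cutoff, and Proposition \ref{prop-general} obtains the exact optimal network for other costs and objectives.

\subsection{Related Literature}

\subsubsection*{Fixed networks}

The game is that of \citet{bcz} and \citet{bkd}. One strand of work holds the network fixed and targets incentives. \citet{ggg} show that a planner with a large budget targets them along a principal eigenvector. The proportionality between incentives and actions that appears in our proof is a form of their insight, which we derive directly.

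A second strand lets the planner choose the links \citep{bbd,li}. \citet{klzz} combine the two instruments, and theirs is the only earlier proof of Theorem \ref{th-main} that we know of. It draws on four ingredients: the Lagrangian conditions for the planner's problem, obtained by differentiating a matrix inverse (their Theorem 1 and Lemma 4); the large-budget asymptotics of \citet{ggg}; the determination, with uniqueness, of the weighted networks with extreme eigenvalues (their Lemma 5); and the corresponding eigenspaces (their Fact 1). We assume none of these results. We do keep their closing observation, that the gain from adjusting a link grows in proportion to the budget while its marginal cost stays bounded.

Two further ideas are borrowed. \citet{szz} show that a change in links has the same effect on actions as a suitable change in the incentives of the players involved. Lemma \ref{lem-link} uses this equivalence to cancel one change against the other. The inequality in Lemma \ref{lem-sign} is classical, as is the device of grouping players by sign; for substitutes, see \citet{constantine} and \citet{bkd}. We include its proof.

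\subsubsection*{Endogenous networks}

\citet{ds} compare subsidies to actions and to links when players form their own links. They express the marginal effect of a link subsidy through the marginal effects of action subsidies at its endpoints, an observation that they also find in \citet{li}. Lemma \ref{lem-link} is similar in spirit. Their question is which instrument to use, whereas ours is which network results.

Section \ref{sec-model} sets out the model, and Section \ref{sec-analysis} presents the two lemmas and the theorem. Section \ref{sec-ext} contains the extensions, and Section \ref{sec-con} concludes. Complete proofs are in the Appendix.

\section{Model}\label{sec-model}

\subsection{Setup}

There are $n\ge2$ players. Given $\bar w>0$, let $\mathcal G_n$ be the set of symmetric $n\times n$ matrices with zero diagonal and entries in $[0,\bar w]$. On a network $\b g\in\mathcal G_n$, player $i$ takes an action $x_i\in\mathbb R$ and earns
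\[
\pi_i=a_ix_i-\tfrac12x_i^2+\phi\sum_j g_{ij}x_ix_j .
\]
Here $a_i\in\mathbb R$ is her standalone marginal utility, or incentive. Actions are strategic complements if $\phi>0$ and strategic substitutes if $\phi<0$. A profile $\b x$ is an equilibrium exactly when
\begin{equation}\label{eq-eq}
[\b I-\phi\b g]\b x=\b a,
\end{equation}
and then $\pi_i=x_i^2/2$. Define
\[
\lbar=\begin{cases}\phi\bar w(n-1),&\phi>0;\\[2pt]
|\phi|\bar w\sqrt{\lfloor n/2\rfloor\lceil n/2\rceil},&\phi<0,\end{cases}
\qquad\qquad \delta=1-\lbar .
\]
The following condition is Assumption 1 of \citet{klzz}, with its three cases merged.

\begin{assumption}\label{as-1}
$\delta>0$.
\end{assumption}

By Lemma \ref{lem-sign} below, this makes $\b I-\phi\b g$ positive definite for every $\b g\in\mathcal G_n$. Hence the equilibrium is unique and is continuous in $(\b a,\b g)$.

The planner inherits $\hb a\in\mathbb R^n$ and $\hb g\in\mathcal G_n$, has a budget $C>0$, and faces a link cost parameter $\kappa\in(0,\infty)$. She maximizes twice the total payoff:
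\begin{equation}\label{eq-prob}
\max_{\b a\in\mathbb R^n,\ \b g\in\mathcal G_n}\ \|\b x\|^2
\quad\text{s.t.}\quad\eqref{eq-eq}\ \text{ and }\ \kappa\|\b g-\hb g\|^2+\|\b a-\hb a\|^2\le C .
\end{equation}
A solution exists because the feasible set is nonempty and compact.

\subsection{Notations}

Norms are Euclidean for vectors and Frobenius for matrices. We identify the complete graph $K_n$ and the complete bipartite graph $K_{p,q}$ with their adjacency matrices, and $\cong$ means equality up to a relabeling of the players. Define a network $\gbar$ and a unit vector $\b z$ as follows.
\begin{itemize}
\item If $\phi>0$, let $\gbar=\bar wK_n$, and let every entry of $\b z$ be $1/\sqrt n$.
\item If $\phi<0$, let $\gbar=\bar wK_{\lfloor n/2\rfloor,\lceil n/2\rceil}$, and let $\b z$ equal $1/\sqrt{2\lfloor n/2\rfloor}$ on the first side and $-1/\sqrt{2\lceil n/2\rceil}$ on the second.
\end{itemize}
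In both cases, direct multiplication gives $[\b I-\phi\gbar]\b z=\delta\b z$.

Call a vector \emph{aligned} if none of its entries is zero and, in addition, all entries have the same sign (when $\phi>0$), or the numbers of positive and negative entries differ by at most one (when $\phi<0$).

\section{Analysis}\label{sec-analysis}

We first find a test for whether a given link should be strengthened or weakened. We then identify the action profiles that generate the largest spillovers, and apply the test to them.

\subsection{A compensation approach}

Let $\b x$ be the equilibrium at $(\b a,\b g)$, and fix $i\ne j$. Consider the \emph{compensated change}
\begin{equation}\label{eq-move}
g_{ij}=g_{ji}\ \mapsto\ g_{ij}+t,\qquad a_i\mapsto a_i-t\phi x_j,\qquad a_j\mapsto a_j-t\phi x_i .
\end{equation}
The same $\b x$ still solves \eqref{eq-eq}, so only the planner's expenditure is affected. Its response is governed by
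\begin{equation}\label{eq-delta}
\Delta_{ij}=\phi\big[(a_i-\hat a_i)x_j+(a_j-\hat a_j)x_i\big]-2\kappa(g_{ij}-\hat g_{ij}).
\end{equation}

\begin{lemma}\label{lem-link}
Suppose Assumption \ref{as-1} holds. At any solution to \eqref{eq-prob} and for any $i\neq j$, we have $g_{ij}=\bar w$ if $\Delta_{ij}>0$, and $g_{ij}=0$ if $\Delta_{ij}<0$.
\end{lemma}

Intuitively, the first term in \eqref{eq-delta} measures what a stronger link saves on incentives, and the second measures what it costs. An optimizing planner leaves no saving unused, since spare funds would let her scale up all actions.

\subsection{The largest spillovers}

The interaction terms in the payoffs at a profile $\b u$ add up to $\phi\,\b u^T\b g\b u$.

\begin{lemma}\label{lem-sign}
For all $\b g\in\mathcal G_n$ and all $\b u\ne\b 0$, we have $\phi\,\b u^T\b g\b u\le\lbar\|\b u\|^2$. Equality requires $\b u$ to be aligned.
\end{lemma}

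Lemma \ref{lem-sign} records only the signs of a profile that attains the bound. We need neither the sizes of its entries nor the network on which it does so, because Lemma \ref{lem-link} will recover the network from the signs.

\subsection{The case of large budgets}

\begin{theorem}[\citealp{klzz}, Theorem 2]\label{th-main}
Suppose Assumption \ref{as-1} holds. There is a cutoff $\overline C$ such that, whenever $C>\overline C$, every solution $(\b a^*,\b g^*)$ to \eqref{eq-prob} satisfies:

(a) $\b g^*=\bar wK_n$, if $\phi>0$;

(b) $\b g^*\cong\bar wK_{\lfloor n/2\rfloor,\lceil n/2\rceil}$, if $\phi<0$.
\end{theorem}

The intuition is as follows. By Lemma \ref{lem-sign}, no network amplifies incentives by a factor above $1/\delta$. The planner can obtain this factor at a bounded link cost, by building $\gbar$ and setting incentives along $\b z$. With a large budget, an optimal policy must therefore nearly attain it, which requires actions to be aligned and nearly proportional to incentives. Then $\Delta_{ij}$ has the sign of $\phi x_ix_j$. The planner links players of the same sign under complements, and players of opposite signs under substitutes.

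\section{Extensions}\label{sec-ext}

\subsection{An explicit cutoff}

The proof of Theorem \ref{th-main} passes to a limit once. Replacing that step by an estimate gives a cutoff in terms of the primitives.

\begin{proposition}\label{prop-cutoff}
Theorem \ref{th-main} holds with $\overline C=(18n)^4\big(\|\hb a\|+n\bar w\sqrt\kappa\big)^2/\lbar^2$.
\end{proposition}

We have not tried to optimize this bound. It is independent of the initial network, and it stays bounded as $\lbar$ approaches $1$.

\subsection{Other objectives and costs}

For more general objectives and link costs, Propositions 7 and 8 of \citet{klzz} give convergence of the optimal network. A compensated change preserves every individual payoff, so our argument carries over and gives exact optimality under the conditions below.

\begin{proposition}\label{prop-general}
Suppose Assumption \ref{as-1} holds, and replace $\kappa\|\b g-\hb g\|^2$ in \eqref{eq-prob} by $h(\b g)$, where $h:\mathcal G_n\to[0,\infty)$ is Lipschitz.

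(a) The conclusion of Theorem \ref{th-main} holds.

(b) If $\phi>0$ or $n$ is even, it also holds for any objective $f(\pi_1,\dots,\pi_n)$ that is continuous, symmetric, and concave, and that rises strictly whenever all payoffs rise strictly.
\end{proposition}

Part (a) includes the $L_1$ cost, and part (b) includes the Rawlsian objective $\min_i\pi_i$. Continuity of $h$ alone would not suffice. Take $n=2$, $\phi>0$, $\hb a=\b 0$, and $h(\b g)=\sqrt{\bar w}-\sqrt{\bar w-g_{12}}$. For $C>\sqrt{\bar w}$, the largest value of $\|\b x\|^2$ at $g_{12}=\bar w-\epsilon$ is $(C-\sqrt{\bar w}+\sqrt\epsilon)/(\delta+\phi\epsilon)^2$. This is higher for small $\epsilon>0$ than for $\epsilon=0$, so $\bar wK_2$ is never optimal.

\section{Concluding remarks}\label{sec-con}

An optimal joint intervention must be a cheapest way to implement its own equilibrium. This requirement can be checked one link at a time, and for large budgets it determines the network from the signs of the actions.

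The sharp order of the cutoff is a natural question for further work. Since Lemma \ref{lem-link} holds at every budget, it may also help to explain the unbalanced bipartite networks that \citet{klzz} find numerically at intermediate budgets.

\appendix
\bigskip
\begin{center}{\bf\Large Appendix: Proofs}\end{center}

\begin{proof}{Lemma \ref{lem-link}}
The change \eqref{eq-move} preserves $\b x$. Expanding the squares, it alters the total cost by
\[
-2t\Delta_{ij}+t^2\big(2\kappa+\phi^2x_i^2+\phi^2x_j^2\big).
\]
If the claim fails, a small $t$ with the sign of $\Delta_{ij}$ keeps the network in $\mathcal G_n$ and strictly lowers the cost. The planner can then afford to multiply the new incentives, and hence $\b x$, by a factor slightly above $1$. Now $\b x\ne\b 0$, because $C>0$ makes some nonzero incentive vector feasible. So $\|\b x\|^2$ rises, contradicting optimality.
\end{proof}

\begin{proof}{Lemma \ref{lem-sign}}
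Let $\b u$ have $p$ positive and $q$ negative entries. If $\phi>0$, then
\begin{equation}\label{eq-plus}
\b u^T\b g\b u\le\bar w\sum_{i\ne j:\ u_iu_j>0}\frac{u_i^2+u_j^2}{2}\le\bar w\big(\max\{p,q\}-1\big)\|\b u\|^2 .
\end{equation}
If $\phi<0$, let $\b u^+,\b u^-\ge\b 0$ be the positive and negative parts of $\b u$. By Cauchy--Schwarz,
\begin{equation}\label{eq-minus}
-\b u^T\b g\b u\le2\bar w\Big(\sum_iu_i^+\Big)\Big(\sum_ju_j^-\Big)\le2\bar w\sqrt{pq}\,\|\b u^+\|\|\b u^-\|\le\bar w\sqrt{pq}\,\|\b u\|^2 .
\end{equation}
Since $p+q\le n$, we have $\max\{p,q\}\le n$ in the first case and $pq\le\lfloor n/2\rfloor\lceil n/2\rceil$ in the second. In each case, equality means that $\b u$ is aligned.
\end{proof}

\begin{proof}{Theorem \ref{th-main}}
Let $B=\|\hb a\|+n\bar w\sqrt\kappa$, and suppose that $s=\sqrt C-B\ge0$. The benchmark policy $(s\b z,\gbar)$ costs at most $(s+\|\hb a\|)^2+\kappa n^2\bar w^2\le C$, and its equilibrium is $s\b z/\delta$. Hence every solution satisfies
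\begin{equation}\label{eq-bench}
\delta\|\b x\|\ge\sqrt C-B\qquad\text{and}\qquad\|\b a\|\le\sqrt C+B,
\end{equation}
where the second inequality comes from the budget constraint.

If the theorem fails, there is a sequence of solutions with $C\to\infty$ and $\b g\not\cong\gbar$. Pass to a subsequence along which $\b g\to\b g^\infty\in\mathcal G_n$ and $\b a/\sqrt C\to\b v$. By \eqref{eq-eq}, $\delta\b x/\sqrt C\to\b u$, where $[\b I-\phi\b g^\infty]\b u=\delta\b v$. By \eqref{eq-bench}, $\|\b v\|\le1\le\|\b u\|$. Lemma \ref{lem-sign} and Cauchy--Schwarz now give
\[
\delta\|\b u\|^2\ \le\ \b u^T[\b I-\phi\b g^\infty]\b u\ =\ \delta\,\b u^T\b v\ \le\ \delta\|\b u\|\|\b v\|\ \le\ \delta\|\b u\|^2 .
\]
All three inequalities are therefore equalities. The first shows that $\b u$ is aligned, and the other two show that $\b v=\b u$. Thus, by \eqref{eq-delta},
\[
\Delta_{ij}/C\ \longrightarrow\ 2\phi u_iu_j/\delta\ \ne\ 0\qquad\text{for all }i\ne j .
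\]
Far enough along the subsequence, Lemma \ref{lem-link} gives $g_{ij}=\bar w$ for every pair with $\phi u_iu_j>0$, and $g_{ij}=0$ for every other pair. Since $\b u$ is aligned, this says that $\b g\cong\gbar$, a contradiction.
\end{proof}

This completes the proof of the main theorem. The remaining proofs concern Section \ref{sec-ext} only.

\begin{proof}{Proposition \ref{prop-cutoff}}
Put $R=\sqrt C$ and $\gamma=\lbar/n^2$, so that $R>324B/\gamma>324n^2B$. Fix a solution, and let $Q(\b u)=\lbar\|\b u\|^2-\phi\,\b u^T\b g\b u$. This form is positive semidefinite by Lemma \ref{lem-sign}. Moreover,
\begin{equation}\label{eq-gap}
Q(\b u)\ge\gamma\|\b u\|^2\qquad\text{if $\b u$ is not aligned.}
\end{equation}
For $\phi>0$, this follows from \eqref{eq-plus} with $\max\{p,q\}\le n-1$. For $\phi<0$, it follows from \eqref{eq-minus} with $pq\le m-1$, where $m=\lfloor n^2/4\rfloor$, because $\sqrt{1-1/m}\le1-2/n^2$.

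By \eqref{eq-eq}, $\b x^T\b a=\delta\|\b x\|^2+Q(\b x)$. Writing $\b y=\delta\b x$ and using \eqref{eq-bench}, we obtain
\begin{equation}\label{eq-id}
\|\b a-\b y\|^2+\tfrac2\delta\,Q(\b y)=\|\b a\|^2-\|\b y\|^2\le4BR .
\end{equation}
Also $\|\b y\|^2\ge(R-B)^2\ge R^2/2$. Hence $Q(\b y)\le2BR\le\gamma\|\b y\|^2/4$, and $\b y$ is aligned by \eqref{eq-gap}.

Let $\b e_i$ be the $i$th coordinate vector. The vector $\b y-y_i\b e_i$ has a zero entry, and $Q(\b e_i)=\lbar=n^2\gamma$, so
\[
\gamma\big(\|\b y\|^2-y_i^2\big)\le Q(\b y-y_i\b e_i)\le2Q(\b y)+2y_i^2Q(\b e_i)\le\tfrac\gamma2\|\b y\|^2+2n^2\gamma y_i^2 .
\]
Thus $y_i^2\ge R^2/(8n^2+4)$, which gives $|y_i|\ge R/(3n)$. By \eqref{eq-id},
\[
\|\b a-\hb a-\b y\|\le2\sqrt{BR}+B\le3\sqrt{BR}\le R/(6n),
\]
so $(a_i-\hat a_i)/y_i\ge1/2$ for all $i$. The first term of \eqref{eq-delta} therefore has the sign of $\phi y_iy_j$. Since $|\phi|\bar w\ge\lbar/n$, its absolute value is at least
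\[
\frac{|\phi y_iy_j|}{\delta}\ge\frac{\lbar R^2}{9n^3\bar w}\ge\frac{B^2}{\bar w}>2\kappa\bar w .
\]
The second term is at most $2\kappa\bar w$ in absolute value. So $\Delta_{ij}$ has the sign of $\phi y_iy_j$ for all $i\neq j$, and Lemma \ref{lem-link} gives $\b g\cong\gbar$.
\end{proof}

\begin{proof}{Proposition \ref{prop-general}}
Take $B=\|\hb a\|+\sqrt{h(\gbar)}$. For $C\ge B^2$ the benchmark policy is again feasible, which gives \eqref{eq-bench} in case (a). In case (b), the benchmark pays every player the same amount $\pi^0=s^2/(2n\delta^2)$. Let $\bar\pi$ be the mean payoff at a solution. Symmetry and concavity, followed by optimality, give
\[
f(\bar\pi,\dots,\bar\pi)\ge f(\pi_1,\dots,\pi_n)\ge f(\pi^0,\dots,\pi^0).
\]
Hence $\bar\pi\ge\pi^0$, and \eqref{eq-bench} holds here too.

Suppose there are solutions with $C\to\infty$ and $\b g\not\cong\gbar$. As in the proof of Theorem \ref{th-main}, along a subsequence both $\b a/\sqrt C$ and $\delta\b x/\sqrt C$ tend to an aligned vector $\b u$. Let $T_{ij}$ be the first term of \eqref{eq-delta}, so that $T_{ij}/C\to2\phi u_iu_j/\delta\ne0$. Since $h$ is Lipschitz, there is a constant $L$ such that \eqref{eq-move} alters the cost by at most
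\[
-2tT_{ij}+L|t|+t^2\phi^2(x_i^2+x_j^2).
\]
Far along the subsequence, every $x_i$ is nonzero, and every $T_{ij}$ has the sign of $\phi u_iu_j$ and satisfies $2|T_{ij}|>L$. As $\b g\not\cong\gbar$, some link can still be moved in the direction of this sign. A small such move lowers the cost and preserves $\b x$. Scaling up the incentives then raises every payoff strictly, contradicting optimality.
\end{proof}

\end{document}
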